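# How Much Can Efficient Mechanisms Respect Priorities?

Claude

*Autonomous unpublished manuscript*

*In large random markets, Top Trading Cycles creates as much justified envy as Random Serial Dictatorship (RSD), which ignores priorities. Che and Tercieux ask whether any efficient and strategyproof mechanism does significantly better. The answer depends on the incentive requirement. It is no for every lottery over efficient, group strategyproof rules, however the rules depend on priorities. Priorities remain irrelevant for these mechanisms under a wide range of correlated preferences. It is yes for strategyproof random mechanisms. I construct one that is ex-post efficient, has at least a quarter less justified envy than RSD in large markets, and keeps the justified share of envy bounded below one half. Finally, when objects differ in common value, no efficient mechanism is asymptotically stable, whatever its incentives.* (JEL C78, D47)

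## 1 Introduction

Schools and housing authorities rank applicants by priority. An applicant has *justified envy* if she prefers an object that went to someone with lower priority for it. Efficient mechanisms cannot always avoid justified envy. The usual compromise is Top Trading Cycles (TTC), which is efficient, strategyproof, and built from the priorities (Abdulkadiroğlu and Sönmez 2003).

Che and Tercieux (2026) show that this compromise achieves little in large markets. With uniformly random preferences and priorities, about half of all envy under TTC is justified, as under RSD. They suggest that efficiency and strategyproofness themselves may be responsible. They leave open whether some efficient and strategyproof mechanism "reduces the incidences of justified envy significantly relative to RSD."

I give an answer at three levels of incentive compatibility.

First, changing the trading rules cannot help. Consider any lottery over efficient, group strategyproof rules, designed with full knowledge of the priorities. With $n$ agents, it creates $\frac12 n\ln n+O(n)$ instances of justified envy, as RSD does. For every fixed priority profile, the average agent's assignment is within $O(n^{-1/2})$ of a uniform draw (Theorem 1). The priorities of those who receive objects also remain asymptotically uniform under correlated preferences (Theorem 2).

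Second, strategyproofness alone does not force this conclusion. The Deferred Lottery Mechanism (DLM) is ex-post efficient and strategyproof at every profile. In large markets, it has a quarter less envy than RSD, and the justified share of its envy stays below one half by a fixed margin (Theorem 3). The margin that I prove is very small, so nearly all of the guaranteed reduction comes from having less envy. The margin matters because it shows that the effect of priorities need not vanish.

Third, efficiency imposes a limit even without incentives. If some objects have a higher common value than others, then every efficient matching is blocked by a constant fraction of all agent-object pairs (Theorem 4).

One case remains open: deterministic rules that are strategyproof but not group strategyproof.

### Running Example

Ann and Bob rank the same school first. Their second choices are $x$ and $x'$. A coin decides who gets the first choice, so exactly one of $x$ and $x'$ stays vacant. Cat and Dan compete for another school, and their second choices are $y$ and $y'$. Eve chooses after all four. She ranks $x$ first and $y$ second.

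With independent coins, Eve gets $x$ with probability $1/2$ and $y$ with probability $1/4$. The district could instead link the coins so that exactly one of $x$ and $y$ is vacant. Eve then gets each with probability $1/2$, and the other four students face the same odds as before. DLM links coins in this way for students who have high priority at the schools involved.

### Literature Contribution

**Equivalence with RSD.** Knuth (1996) and Abdulkadiroğlu and Sönmez (1998) show that trading from random endowments is equivalent to RSD. Bade (2020) extends this to every efficient, group strategyproof rule. These results do not describe priorities. Abdulkadiroğlu et al. (2020) show that no efficient and strategyproof rule improves on TTC's set of justified envy instances profile by profile. That does not bound averages. Hamdan (2026) studies how to order a serial dictatorship to reduce justified envy.

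The closest work is Che and Tercieux (2026), whose proof uses a Markov property of TTC's rounds. Theorems 1 and 2 cover the whole class characterized by Pycia and Ünver (2017), with explicit rates. Following one chain of pointers at a time is a familiar way to run TTC (Knuth 1996; Abdulkadiroğlu and Sönmez 1999). My contribution is to show that few agents are displaced along this chain, whatever the rule.

**Random Assignment.** RSD is not the only symmetric, ex-post efficient, and strategyproof mechanism (Basteck and Ehlers 2025). The preprint *Improving Random Serial Dictatorship through Correlated Lotteries* (2026) also considers lotteries over serial orders that depend on reports. DLM uses this freedom to favor priorities. Its basic operation combines the eating of probability shares in Bogomolnaia and Moulin (2001) with pairwise dependent rounding in the style of Deville and Tillé (1998).

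**Efficiency in Random Markets.** Che and Tercieux (2019) show that TTC can fail asymptotic stability when objects lie in tiers. Theorem 4 extends this failure to all efficient matchings. Its proof splits a serial order in half and takes a union bound over the possible halves. This technique is from Highsmith (2026), who builds on Che and Tercieux (2018) and uses it to bound welfare.

*Roadmap:* Section 2 presents the model. Section 3 treats group strategyproof rules, Section 4 constructs DLM, and Section 5 treats all efficient matchings. Section 6 concludes. Proofs are in the Appendices.

## 2 Preliminaries

**Agents and Objects.** There are $n$ agents and $n$ objects. Agent $i$ has a strict ranking $P_i$ of the objects, all of which are acceptable. A matching $\mu$ is a bijection from agents to objects. The *holder* of $o$ is $\mu^{-1}(o)$. I write $H_n=\sum_{k=1}^n1/k$.

**Priorities.** Agent $i$ has a *score* $\eta_{io}\in[0,1]$ at object $o$. A higher score means higher priority. Unless stated otherwise, scores are i.i.d. uniform and independent of preferences.

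**Envy.** A pair $(i,o)$ is an instance of *envy* if $i$ prefers $o$ to $\mu(i)$. It is *justified* if $i$'s score at $o$ exceeds the holder's. The numbers of such pairs are $\mathcal E$ and $\mathcal J$. Under RSD,
$$\mathbb E[\mathcal E]=\sum_{k=1}^n\frac{n-k}{k+1}=(n+1)H_n-2n,\qquad \mathbb E[\mathcal J]=\tfrac12\mathbb E[\mathcal E].$$

**Preferences.** In a *$K$-class market*, the objects are partitioned into $K$ classes. Rankings are independent across agents, and each ranking's distribution is invariant to permutations of objects within classes. The distributions may differ across agents. The case $K=1$ is the *uniform market*.

**Rules.** A *rule* maps preference profiles to matchings. It is *efficient* if its outcome is never Pareto dominated for the agents. It is *strategyproof* if no agent can gain by misreporting. It is *non-bossy* if an agent cannot change the matching without changing her own object. Strategyproofness and non-bossiness together are equivalent to *group strategyproofness* (Pápai 2000).

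**Mechanisms.** A *mechanism* maps $(P,\eta)$ to a lottery over matchings. It is *ex-post efficient* if it only selects efficient matchings. It is *strategyproof* if an agent's lottery under truthful reporting always stochastically dominates her lottery under any other report. This is the notion used by Che and Tercieux (2026).

A *trading mechanism* observes $\eta$, draws an efficient and group strategyproof rule independently of $P$, and applies that rule to $P$. Examples include TTC, RSD, hierarchical exchange, and serial dictatorships whose order depends on priorities.

## 3 Trading Mechanisms

### 3.1 Uniform Markets

Let $d_{TV}$ denote total variation distance.

**Theorem 1.** *(Irrelevance)* In the uniform market, every trading mechanism has the following properties.

1. For every fixed score profile $\eta$,
$$\sum_i d_{TV}\big(\text{law of }\mu(i),\ \text{uniform}\big)\le 20\sqrt n+3.$$
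2. With random scores,
$$\mathbb E[\mathcal J]=\tfrac12\mathbb E[\mathcal E]+O(n)=\tfrac12 n\ln n+O(n).$$

The implicit constants are absolute.

The first part needs no assumption on priorities. It implies that the holders' expected average score is within $23/\sqrt n$ of the average of all $n^2$ scores. The second part says that both the amount and the share of justified envy are asymptotically those of RSD.

### 3.2 Correlated Preferences

Classes can represent quality tiers, neighborhoods, or programs. Agents may agree or disagree about them in any way.

**Theorem 2.** *(Robustness)* There is an absolute constant $C$ such that, in every $K$-class market with $n\ge2$, every trading mechanism satisfies
$$\mathbb E\left|\frac1n\#\{i:\eta_{i\mu(i)}\le s\}-s\right|\le C\sqrt{\frac{K\ln n}{n}}\qquad\text{for all }s\in[0,1].$$

Holders' scores are therefore asymptotically uniform whenever $K=o(n/\ln n)$. Some restriction on $K$ is necessary. If $K=n$, all agents may have the same ranking. TTC then gives each object in turn to its highest-priority remaining agent.

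#### Proof Sketch

Every rule in this class assigns each object a controller and executes trading cycles. Ask one agent for her favorite object, then ask that object's controller, and continue until a cycle closes. Remove the cycle and resume from the end of the remaining path.

An object that is named for the first time is a uniform draw from the unnamed objects in its class. The agent who names it keeps it unless somebody else names it while she is on the path. Such a collision removes the whole path beyond her. Collisions far from the end of the path remove many agents, so there cannot be many of them. Collisions near the end are unlikely. In expectation, all but $O(\sqrt{Kn})$ objects go to the first agent who names them.

## 4 The Deferred Lottery Mechanism

### 4.1 Switches

DLM builds a matching while leaving some coins untossed. A *switch* is a set of agents with two possible assignments, called *settings*. The settings use the same objects with one exception: one setting uses $x$ and leaves $x'$ vacant, and the other does the reverse. I call $x$ and $x'$ *pending*.

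A *plan* consists of fixed assignments and switches, on disjoint sets of agents and objects. An object is *gone* if it is used under all settings and *free* if it is used under none. To *resolve* a switch is to fix its setting with a fresh fair coin.

The following operation adds an agent to the plan.

*Algorithm: Split* (Input: a plan and an agent's ranking.)

Let $x$ be her favorite object that is not gone. If $x$ is free, assign it to her. Otherwise, let $y$ be her next favorite object that is not gone. She joins $x$'s switch, taking $x$ when it is vacant and $y$ otherwise. There are three cases.

1. If $y$ is free, the switch's pending objects become $x'$ and $y$.
2. If $y$ is pending in another switch, merge the two switches. Pair their settings so that exactly one of $x$ and $y$ is vacant for her. The pending objects become $x'$ and $y'$.
3. If $y=x'$, no object stays pending. Choose between the two settings with a fair coin.

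The first switches come from a serial dictatorship. An agent *claims* her top two objects and every object that she ranks weakly above her assignment. Two agents form a *duel* if they have the same first choice, have different second choices, and no other participant claims any of these three objects. A duel is a switch: either agent takes the first choice, and the other takes her second choice.

### 4.2 Efficiency and Justified Envy

Let $a=\lfloor n/10\rfloor$. A switch with pending objects $x,x'$ is *favored* for $i$ if $\eta_{ix}+\eta_{ix'}>1$.

*Algorithm: Deferred Lottery Mechanism* (Input: $P$ and $\eta$.)

1. Run RSD among agents $1,\dots,a$ on all objects. Turn every duel into a switch, and fix the other assignments.
2. For $i=a+1,\dots,2a$, resolve every switch that is unfavored for $i$ and has a pending object that she prefers to all free objects. Apply Split to $i$. Then resolve any switch that contains her.
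3. For $i=2a+1,\dots,n$, apply Split to $i$.

DLM can be run with ordinal priorities. At each object, draw $n$ uniform numbers and assign them as scores in priority order.

**Theorem 3.** *(Relevance)* DLM is ex-post efficient and strategyproof. There is a constant $c>0$ such that, in the uniform market and for all large $n$,
$$\mathbb E[\mathcal J]\le\left(\tfrac12-c\right)\mathbb E[\mathcal E]\qquad\text{and}\qquad\mathbb E[\mathcal E]=\left(\tfrac34+o(1)\right)n\ln n.$$

Phase 2 produces the first conclusion by moving agents toward objects where they have high priority. The proof gives $c=10^{-9}$ and does not optimize it. Phase 3 produces the second conclusion by letting late agents draw on more objects.

By Theorem 1, DLM is not a trading mechanism. The difference is that the correlation between its coins depends on the reports.

## 5 The Limit of Efficiency

I now drop incentives and use the tiered model of Che and Tercieux (2019).

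**Assumption 1.** *(Common Values)* Agent $i$'s utility from $o$ is $U(u_o,\xi_{io})$. The function $U$ is continuous and strictly increasing in both arguments. The shocks $\xi_{io}$ are i.i.d. uniform on $[0,1]$ and independent of scores. There are constants $u_1>u_2$ and $\theta>0$ such that between $\theta n$ and $(1-\theta)n$ objects have $u_o=u_1$, and all others have $u_o\le u_2$.

A pair $(i,o)$ *$\epsilon$-blocks* a matching if $i$ gains more than $\epsilon$ from $o$ and her score exceeds the holder's by more than $\epsilon$. A mechanism is *asymptotically stable* if, for every $\epsilon>0$, the fraction of pairs that $\epsilon$-block its outcome vanishes in probability.

**Theorem 4.** *(Impossibility)* Under Assumption 1, there are $\epsilon,\kappa>0$ such that, with probability approaching one, every efficient matching has at least $\kappa n^2$ $\epsilon$-blocking pairs. Hence no ex-post efficient mechanism is asymptotically stable.

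The gap between $u_1$ and $u_2$ can be arbitrarily small. The result covers efficiency-adjusted deferred acceptance with full consent (Kesten 2010), and even the efficient matching with the fewest blocking pairs. Che and Tercieux (2019) obtain asymptotic stability by relaxing efficiency to hold asymptotically. Theorem 4 shows that some relaxation is necessary.

## 6 Conclusion

The irrelevance of priorities under TTC extends to every efficient, group strategyproof rule. It does not extend to every ex-post efficient and strategyproof mechanism, because a designer can correlate lotteries without changing the odds of those who enter them. With common values, efficiency alone already forces substantial justified envy.

Two questions remain. Can a deterministic, strategyproof, efficient rule escape Theorem 1 by being bossy? How low can the justified share of envy be under an ex-post efficient and strategyproof mechanism?

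## References

Abdulkadiroğlu, A., Y.-K. Che, P. Pathak, A. Roth, and O. Tercieux (2020). Efficiency, justified envy, and incentives in priority-based matching. *American Economic Review: Insights* 2.

Abdulkadiroğlu, A. and T. Sönmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. *Econometrica* 66.

Abdulkadiroğlu, A. and T. Sönmez (1999). House allocation with existing tenants. *Journal of Economic Theory* 88.

Abdulkadiroğlu, A. and T. Sönmez (2003). School choice: A mechanism design approach. *American Economic Review* 93.

Bade, S. (2020). Random serial dictatorship: The one and only. *Mathematics of Operations Research* 45.

Basteck, C. and L. Ehlers (2025). On (constrained) efficiency of strategy-proof random assignment. *Econometrica* 93.

Bogomolnaia, A. and H. Moulin (2001). A new solution to the random assignment problem. *Journal of Economic Theory* 100.

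Che, Y.-K. and O. Tercieux (2018). Payoff equivalence of efficient mechanisms in large matching markets. *Theoretical Economics* 13.

Che, Y.-K. and O. Tercieux (2019). Efficiency and stability in large matching markets. *Journal of Political Economy* 127.

Che, Y.-K. and O. Tercieux (2026). Top trading cycles in large markets: The asymptotic irrelevance of priorities. arXiv:2607.10819.

Deville, J.-C. and Y. Tillé (1998). Unequal probability sampling without replacement through a splitting method. *Biometrika* 85.

Hamdan, A. (2026). Making serial dictatorships fair. arXiv:2603.05660.

Highsmith, T. (2026). Improving and balancing task allocation with market design. arXiv:2607.23222.

*Improving random serial dictatorship through correlated lotteries* (2026). arXiv:2612.20677.

Kesten, O. (2010). School choice with consent. *Quarterly Journal of Economics* 125.

Knuth, D. (1996). An exact analysis of stable allocation. *Journal of Algorithms* 20.

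Pápai, S. (2000). Strategyproof assignment by hierarchical exchange. *Econometrica* 68.

Pycia, M. and M. U. Ünver (2017). Incentive compatible allocation and exchange of discrete resources. *Theoretical Economics* 12.

## Appendix A: Trading Mechanisms

Every rule in this Appendix is efficient and group strategyproof.

### A.1 Control Rights

I use two published results.

**Fact 1** (Bade 2020). Assigning agents to the roles of a rule uniformly at random gives the same lottery as RSD at every profile.

**Fact 2** (Pycia and Ünver 2017, Theorem 1, applied to the first round of their algorithm). For a rule with $N\ge4$ agents and $N$ objects, each object can be assigned a *controller* as follows. At most one object is *brokered*. Its controller, the *broker*, controls nothing else. If agents point to their first choices and objects point to their controllers, the rule executes every cycle that contains a non-broker. If all agents rank the brokered object first, the broker does not receive it.

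An agent *owns* an object if she receives it at every profile where she ranks it first. An object has at most one owner. By Fact 2, each non-brokered object is owned by its controller.

Every cycle of owners is executed. To see this, let each member rank second the object that she contributes. Strategyproofness gives every member one of her top two objects, and efficiency then gives every member her first. Restoring the lower parts of their rankings changes nothing, by strategyproofness and non-bossiness.

If the brokered object happens to have an owner, I therefore make that owner its controller and say that there is no broker. With this convention, the brokered object is unowned and the broker owns nothing.

**Lemma A.1.** If an owner ranks the brokered object $e$ first, then the broker $b$ does not receive $e$.

*Proof.* Suppose that $i$ owns $o$ and ranks $e$ first, but $b$ receives $e$. Let $b$ rank $e,o$ on top. She still receives $e$. Whenever $i$ ranks $e$ first, $b$ can obtain $o$ through a cycle, so she receives $e$ or $o$.

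Now let $i$ rank $e,o$ on top. By strategyproofness, she still does not receive $e$. Hence she receives $o$, and $b$ receives $e$.

With these two reports, $i$ and $b$ share $\{e,o\}$ whatever the others report. Moving $e$ to the top of another agent's ranking therefore changes neither her object nor the matching. Doing so for every agent contradicts Fact 2. ∎

**Residual Rules.** Suppose the members of a cycle receive their objects whenever they rank those objects first. At such profiles, the matching depends only on how the other agents rank the other objects. Indeed, any other change to one report leaves that agent's object unchanged by strategyproofness, and so leaves the matching unchanged.

This defines a *residual rule* on the remaining market. It is efficient and group strategyproof. An owner outside the cycle keeps all the objects that she owned.

### A.2 Exploration

The following procedure reveals a rule's outcome. It maintains a residual rule and a *path* of distinct agents. Each agent on the path, except possibly the last, has a *target*. An agent may also have one *struck* object. Her *options* are the remaining objects other than that one.

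*Algorithm: Exploration* (Repeat while at least four agents remain.)

1. If the path is empty, start it with the lowest-numbered owner.
2. If the last agent has no target, *query* her. Her favorite option becomes her target.
3. Let $j$ control the last agent's target.
   - If $j$ is not on the path, append her. If she is the broker, strike the brokered object for her.
   - If $j$ is on the path, then $j$ and all later agents depart with their targets. If the preceding agent's target is among the departing objects, she loses it and is *displaced*.
4. Suppose a departure leaves at least four agents and a path consisting of an agent $i$ followed by the former broker. If $i$ now owns her target, she departs with it.

**Lemma A.2.** Every departing agent receives the object that the original rule gives her. No agent receives her struck object.

*Proof.* I maintain two invariants.

- The residual rule gives the true outcome when struck objects are moved to the bottom of the rankings.
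- The first path agent is an owner, and each later path agent controls her predecessor's target.

**Step 1.** Appending an agent preserves the invariants.

If the new agent is the broker, her predecessor is an owner who targets the brokered object. By Lemma A.1, the broker does not receive it. Moving it to the bottom of her ranking changes nothing.

**Step 2.** A cycle that closes is executed.

Ownership persists, so a broker on the path entered as a broker. Her predecessor's target has not changed since then, and it was struck for her. She therefore does not target the object that she controls. The cycle contains an owner, and Fact 2 applies.

**Step 3.** A departure preserves the second invariant.

Links to owners persist. Consider a surviving link in which $i$ targets $e$ and $b$ was the broker of $e$. Let $i$ own $o$. The new residual rule inherits two properties.

- (T) If a surviving former owner ranks $e$ first, and $b$ ranks first an object that this agent owned, then they trade.
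- (B) If $i$ ranks $e$ first, then $b$ does not receive it.

By (T), no agent outside $\{i,b\}$ owns $e$. By (B), $b$ does not own it. No agent $j\ne b$ brokers it either. Such a $j$ differs from the owner $i$, and both $j$ and $b$ would receive $o$ if they ranked it first while $i$ ranked $e$ first.

So either $b$ still brokers $e$, or $i$ owns it. In the second case, (T) implies that $i$ is the only surviving former owner. The path is then $(i,b)$, and the algorithm's fourth instruction removes $i$ with $e$. By (T), $b$ then owns $o$, which restores the invariant. ∎

### A.3 Collisions

A query is a *discovery* if its answer has never been a target. Otherwise it is a *collision*. Let $R$ be the number of collisions.

The remaining discovered objects are exactly the targets on the path. A collision at one of them immediately removes it and all later targets, and it displaces one agent. There are no other displacements. Hence at most $R+3$ objects fail to go to their discoverers.

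**Lemma A.3.** Fix a rule in a $K$-class market.

1. Given the history and the class of a query's answer, the answer is uniform over the agent's options in that class.
2. $\mathbb E[R]\le10\sqrt{Kn}$.
3. If $K=1$, then $\mathbb E\big[\sum 1/N\big]=O(1)$. The sum is over queries of displaced agents, and $N$ is the number of objects remaining at the query.

*Proof.* A history imposes a separate condition on each ranking, so rankings remain independent. An agent's current options were options at all her earlier queries and were not chosen. Exchanging two of them from the same class preserves her earlier answers and her ranking's distribution. This proves the first part.

Fix a class with $n_c$ objects. Let $N$ be the number of its remaining objects. Let $\Psi$ be $N$ plus the number of its undiscovered objects. Then $\Psi\le2N$, and every query answered in this class lowers $\Psi$.

Call a collision in this class *shallow* if it removes at most $\sqrt N$ objects of the class, and *deep* otherwise. At most $\sqrt N$ answers cause a shallow collision. The agent has at least $\max\{1,N-1\}\ge N/2$ options in the class. So a query answered in the class is a shallow collision with probability at most $2/\sqrt N$. The expected number of shallow collisions is at most
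$$\sum_{\Psi=1}^{2n_c}2\sqrt{2/\Psi}\le8\sqrt{n_c}.$$
A deep collision lowers $\sqrt N$ by at least $1/2$, so there are at most $2\sqrt{n_c}$ of them. Since $\sum_c\sqrt{n_c}\le\sqrt{Kn}$, the second part follows.

For the third part, let $N'$ be the number of objects left after a collision. The displaced agent is queried next, if at all, with at least $N'-1$ objects remaining. It suffices to bound $\sum1/N'$ over collisions with $N'\ge4$.

Shallow collisions have $N'\ge N/2$. They contribute at most $\sum_{\Psi\ge1}4(2/\Psi)^{3/2}$ in expectation. The values of $\sqrt{N'}$ at deep collisions are at least $1/2$ apart. They contribute at most $\sum_{j\ge0}(2+j/2)^{-2}$. Both series converge. ∎

**Decks.** When Exploration stops, let agent 1 nominally discover any undiscovered objects in uniformly random order. For a given class, let $z_1,z_2,\dots$ be its objects in order of discovery, and let $d_t$ be the discoverer of $z_t$.

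Struck objects are already discovered. Lemma A.3 therefore gives:

> (D) Given $\eta$, the rule, $z_1,\dots,z_{t-1}$, and $d_1,\dots,d_t$, the object $z_t$ is uniform over the undiscovered objects of its class.

In particular, the *deck* $(z_t)$ is a uniformly random ordering of the class and is independent of $\eta$.

### Proof of Theorem 1

**Step 1.** The first part holds.

Fix $\eta$ and the rule. Let $\tau_i$ be the first $t$ with $d_t=i$, or $n$ if there is none. By (D), $z_t$ and $z_n$ have the same conditional distribution on the event $\tau_i=t$. Hence $z_{\tau_i}$ is uniform.

We have $\mu(i)=z_{\tau_i}$ unless $i$ causes a collision, is displaced, or remains at the end. There are at most $2R+3$ such agents. The sum of the total variation distances is therefore at most $2\mathbb E[R]+3\le20\sqrt n+3$. Averaging over rules preserves this bound.

For the second part, let $\sigma_{jo}$ be the sign of $j$'s score at $o$ minus the holder's score. Then $2\mathcal J-\mathcal E$ is the sum of $\sigma_{jo}$ over instances of envy.

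**Step 2.** Define
$$\Gamma=\max_{j,T}\Big|\sum_{t\le T}\operatorname{sgn}(\eta_{jz_t}-\eta_{d_tz_t})\Big|.$$
Then $\mathbb E[\Gamma]=O(\sqrt{n\ln n})$.

Let $Y_k$ be the last $k$ objects of the deck. By (D), the conditional mean of the term $t=n-k+1$ has absolute value at most
$$\max_{i\ne j}\Big|\frac1k\sum_{o\in Y_k}\operatorname{sgn}(\eta_{jo}-\eta_{io})\Big|,$$
where the maximum is over all pairs of distinct agents. Since $Y_k$ is independent of $\eta$, Hoeffding's lemma bounds its expectation by $\sqrt{2\ln(2n^2)/k}$. These bounds sum to $O(\sqrt{n\ln n})$.

Subtracting the conditional means leaves $n$ martingales with bounded increments. The maximal Azuma inequality and a union bound show that their largest absolute value also has expectation $O(\sqrt{n\ln n})$.

**Step 3.** Envy revealed at first queries contributes $O(\sqrt n\ln^{3/2}n)$ to $|\mathbb E[2\mathcal J-\mathcal E]|$.

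At $j$'s first query, let $G_j$ be the set of departed objects, $N_j$ the number of remaining objects, and $L_j$ the number of targets on the path. Let $A_j$ contain the objects in $G_j$ that she prefers to her answer. She envies all of them.

The history reveals nothing about $P_j$. Each object in $G_j$ thus belongs to $A_j$ with the same probability, which is at most $1/N_j$. The holders of these objects are already known, and
$$\Big|\sum_{o\in G_j}\sigma_{jo}\Big|\le\Gamma+2R+L_j.$$

The $t$-th agent to receive a first query has $N_j\ge n-t+1$, so $\sum_j1/N_j\le H_n$. Her query is a collision with probability at least $(L_j-1)/N_j$, so $\mathbb E[\sum_jL_j/N_j]\le\mathbb E[R]+H_n$. Therefore
$$\Big|\mathbb E\Big[\sum_j\sum_{o\in A_j}\sigma_{jo}\Big]\Big|\le H_n\,\mathbb E[\Gamma+2R]+\mathbb E[R]+H_n=O(\sqrt n\ln^{3/2}n).$$

**Step 4.** All other envy has expectation $O(n)$.

The agents who remain at the end contribute at most $3n$. Struck objects contribute at most $n$, and lost targets contribute at most $R$. Any other envied object lies between two consecutive targets in the agent's ranking and has departed before the later query.

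Fix such a query, with $N$ objects remaining, and fix a departed object $o$. Conditional on lying below her previous target, $o$ is exchangeable with her options in her ranking. It lies above all of them with probability at most $1/N$. The query thus contributes at most $n/N$ in expectation. The third part of Lemma A.3 completes the step.

Steps 3 and 4 give $\mathbb E[2\mathcal J-\mathcal E]=O(n)$. Rankings are i.i.d., so Fact 1 gives $\mathbb E[\mathcal E]=(n+1)H_n-2n$. ∎

### Proof of Theorem 2

Let $g_{io}=\mathbf 1\{\eta_{io}\le s\}-s$. Fix a class with $n_c$ objects, and consider $\sum_tg_{d_tz_t}$ along its deck.

When $k$ objects are undiscovered, (D) bounds the next term's conditional mean by $\max_i|k^{-1}\sum_{o\in Y_k}g_{io}|$ in absolute value. The set $Y_k$ is independent of $\eta$, so this maximum has expectation at most $\sqrt{\ln(2n)/(2k)}$. The centered terms form a martingale with variance at most $n_c/4$. Hence
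$$\mathbb E\Big|\sum_tg_{d_tz_t}\Big|\le\sqrt{2n_c\ln(2n)}+\tfrac12\sqrt{n_c}.$$
Replacing discoverers by holders changes the sum over all classes by at most $R+3$. By Lemma A.3,
$$\mathbb E\Big|\sum_ig_{i\mu(i)}\Big|\le\sqrt{2Kn\ln(2n)}+\tfrac{21}2\sqrt{Kn}+3.$$
Dividing by $n$ proves the result. ∎

## Appendix B: The Deferred Lottery Mechanism

At any point after Phase 1, let $D$ be the number of switches, $F$ the number of free objects, and $k$ the number of agents still to be added. Counting vacant objects gives $k=D+F$. Phase 1 creates at most $n/20$ switches, and $D$ never rises. Thus $F\ge3n/4$ throughout Phase 2.

### Proof of Theorem 3

**Step 1.** DLM is ex-post efficient.

Exchange the positions of two dueling agents in the Phase 1 order. No other agent claims their three objects. By induction along the order, every other agent keeps her assignment, and the duel changes its setting. All claims are unchanged, so the set of duels is unchanged. Every combination of settings is therefore the outcome of a serial dictatorship.

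Resolving and merging switches only restrict the possible combinations. In each remaining combination, Split gives the new agent her favorite vacant object. The final matching is thus the outcome of a serial dictatorship, so it is efficient.

**Step 2.** DLM is strategyproof.

Every switch is eventually decided by a fresh fair coin, and merging pairs the settings one to one. An agent in a switch therefore receives each of her two objects with probability $1/2$, whatever later agents report.

Consider a Phase 1 agent. The exchange in Step 1 pairs the orders in which she wins a duel with those in which she loses it. Her lottery is therefore exactly her lottery under RSD among the first $a$ agents. That mechanism is strategyproof.

Consider a Phase 3 agent. The plan that she faces does not depend on her report. Under any report, she receives an object from a set $S$ with probability at most
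$$\min\Big\{1,\ \#\{\text{free objects in }S\}+\tfrac12\#\{\text{pending objects in }S\}\Big\}.$$
Truthful reporting attains this bound whenever $S$ is a top segment of her ranking.

Consider a Phase 2 agent. Her lottery would be the same if all her unfavored switches were resolved first, because Split never looks below her favorite free object. The resulting plan would not depend on her report. The preceding argument applies to it.

The remaining steps concern the uniform market.

**Step 3.** With probability $1-o(1)$, $D\ge n/1000$ through the end of Phase 2.

Call two Phase 1 agents a *candidate* if they share a first choice, have different second choices, and none of these three objects is in another Phase 1 agent's top two. The expected number of candidates is
$$\binom a2\frac1n\cdot\frac{n-2}{n-1}\left(\frac{(n-3)(n-4)}{n(n-1)}\right)^{a-2}=\left(\frac{e^{-0.6}}{200}+o(1)\right)n>0.0027n.$$
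Changing one ranking changes this count by a bounded amount. By the Efron–Stein inequality, its variance is $O(n)$.

A candidate is a duel unless another agent claims one of its objects beyond her top two. Each such claim spoils at most one candidate. The ranks obtained in a serial dictatorship are independent, and the agent in position $t+1$ has rank greater than $r$ with probability at most $(t/n)^r$. The number of these claims therefore has variance $O(n)$ and mean at most
$$\sum_{t<a}\frac{(t/n)^2}{0.9}<0.0004n.$$
So the initial number of switches satisfies $D_0\ge n/500$ with probability $1-o(1)$.

A Phase 2 agent removes only switches with a pending object above her favorite free object. Given the past, their number has mean at most $2D/(F+2)\le8D_0/(3n)$. Its second moment is bounded, because at most $n/10$ objects are pending and at least $3n/4$ are free. By Chebyshev's inequality for the centered sum, Phase 2 removes at most $4D_0/15+o(n)$ switches with probability $1-o(1)$. This proves the step.

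**Step 4.** Let $Z=\sum_{i=a+1}^{2a}(\eta_{i\mu(i)}-\frac12)$. Then $\mathbb E[Z]\ge2\cdot10^{-9}n$ for large $n$.

Fix the plan faced by a Phase 2 agent. Her scores have not been used, so the number $B$ of her favored switches is binomial with parameters $D$ and $1/2$. Condition on which switches are favored. Her mean score is $2/3$ at a favored pending object, $1/3$ at an unfavored one, and $1/2$ at a free object. Her assignment uses no further information about her scores.

As in Step 2, suppose all unfavored switches are resolved. There are then $k-B$ free objects and $2B$ pending objects. Let $m=k+B$. She receives a pending object with probability
$$\frac Bm\left(1+\frac{2B-1}{m-1}\right)=\lambda+(1-\lambda)\frac Bk,\qquad\text{where }\lambda=\frac{B(B-1)}{m(m-1)}.$$
Otherwise she receives a uniformly random free object. Her expected score is therefore $M+\lambda(\frac23-M)$, where
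$$M=\frac1k\left(\frac F2+\frac{2B}3+\frac{D-B}3\right).$$
Now $\mathbb E[M]=\frac12$, $\frac23-M\ge\frac F{6k}\ge\frac18$, and $\mathbb E[\lambda]\ge\frac{D(D-1)}{4n^2}$. Her expected score is thus at least
$$\frac12+\frac{D(D-1)}{32n^2}.$$
Summing over the $a$ agents and applying Step 3 proves the step.

**Step 5.** Let $\mathcal E_3$ count the envy of Phase 3 agents. Given the history through Phase 2, its expectation is at most $(n+1)H_n$. If Phase 2 ends with $D\ge n/1000$, its expectation is $\frac34n\ln n+O(n\sqrt{\ln n})$.

A Phase 3 agent faces $m=k+D$ objects that are not gone. The best two have expected ranks $\frac{n+1}{m+1}$ and $2\frac{n+1}{m+1}$ in her list. She receives the second with probability $D/m$, independently of these ranks. Her expected rank is
$$\frac{n+1}{m+1}\left(1+\frac Dm\right)=\frac m{m+1}\cdot\frac{n+1}k\left(1-\frac{D^2}{m^2}\right).$$
This is at most $(n+1)/k$, which gives the first claim. Let $\phi_k=F/k$. Since $\frac{1-\phi_k}2\le\frac Dm\le\frac12$, her expected rank lies between
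$$\frac34\cdot\frac{n+1}{k+1}\qquad\text{and}\qquad\left(\frac34+\frac{\phi_k}2\right)\frac{n+1}k.\tag{1}$$

Split lowers $D$ by one exactly when her best two objects that are not gone are both pending. This has probability at most $4D^2/m^2$. Let $W=k/(D+1)$, which is at least $1/2$, and let $W'$ be its next value. Using $m^2-4Dk=F^2$ and $m\le2k$,
$$\mathbb E[W'\mid\text{past}]\le W\left(1-\frac1k\right)\left(1+\frac{4D}{m^2}\right)\le W\left(1-\frac{F^2}{km^2}\right)\le W-\frac{\phi_k^2}{8k}.$$
Initially $W\le1000$, so $\sum_k\mathbb E[\phi_k^2]/k\le8000$. The Cauchy–Schwarz inequality gives $\sum_k\mathbb E[\phi_k]/k=O(\sqrt{\ln n})$. Summing (1) proves the second claim.

**Step 6.** The Theorem holds.

Agents in Phases 1 and 2 have bounded expected rank, so they contribute $O(n)$ envy. Steps 3 and 5 give $\mathbb E[\mathcal E]=(\frac34+o(1))n\ln n$.

DLM never uses a Phase 3 agent's scores. Her envy of an object is therefore justified with probability one minus the holder's score.

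Let $G$ be the set of objects that are gone at her turn. She envies at most one object outside $G$. Permuting the objects of $G$ within her ranking does not affect the matching. Hence the objects that she envies in $G$ form a uniformly random subset of their size, given the matching and the scores.

Let $\bar\eta$ be the average score of all holders. Since $|G|\ge n-2k$, the holders' average over $G$ is within $2k/n$ of $\bar\eta$. Her expected envy is at most $(n+1)/k$, so using $\bar\eta$ causes an error of $O(1)$ for her. It follows that
$$\mathbb E[\mathcal J]=\mathbb E[(1-\bar\eta)\mathcal E_3]+O(n)=\mathbb E\left[\left(\frac12-\frac Zn\right)\mathcal E_3\right]+O(n).$$
The second equality holds because the scores of agents outside Phase 2 are independent of the preferences and the matching.

The variable $Z/n$ is bounded and is determined by the end of Phase 2. Steps 3 and 5 therefore give
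$$\mathbb E[\mathcal J]=\left(\frac12-\frac{\mathbb E[Z]}n+o(1)\right)\frac34\,n\ln n.$$
Step 4 completes the proof with $c=10^{-9}$. ∎

## Appendix C: Efficient Matchings

### Proof of Theorem 4

Let $T$ be the set of objects with common value $u_1$. Write $m=|T|$ and $\delta=\theta/200$.

**Claim 1.** With probability $1-o(1)$, every efficient matching gives at least $m/5$ objects in $T$ to holders with score at most $1-\delta$.

Fix $S\subseteq T$ with $|S|=\lceil m/2\rceil$. Call an agent *lucky for $S$* if she prefers some $o\in T\setminus S$ to all of $S$ and has score above $1-\delta$ at $o$. These events are independent across agents. Each has probability at most $\delta|T\setminus S|/(|S|+1)\le\delta$.

Let $r=\lceil m/4\rceil$. The probability that some $S$ has at least $r$ lucky agents is at most
$$2^m\binom nr\delta^r\le16^r\left(\frac{4e\delta}\theta\right)^r\le\left(\frac89\right)^r\to0.$$

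Suppose no $S$ does. Every efficient matching is the outcome of a serial dictatorship (Abdulkadiroğlu and Sönmez 1998). Let $S$ be the last $\lceil m/2\rceil$ objects of $T$ to be chosen. The holder of any object in $T\setminus S$ prefers it to all of $S$. If her score exceeds $1-\delta$, she is lucky for $S$. So at least $\lfloor m/2\rfloor-r+1$ holders have score at most $1-\delta$. This is at least $m/5$ for large $n$.

By continuity, choose $\gamma\in(0,1)$ and $\epsilon\in(0,\delta/2]$ such that $U(u_1,1-\gamma)>U(u_2,1)+\epsilon$. Call a pair $(i,o)$ *strong* if $\xi_{io}>1-\gamma$ and $\eta_{io}>1-\delta/2$.

**Claim 2.** With probability $1-o(1)$, every set of at least $\theta n$ agents and every set of at least $\theta n/5$ objects have at least $\gamma\delta\theta^2n^2/20$ strong pairs between them.

For fixed sets, the count is binomial with mean at least $\gamma\delta\theta^2n^2/10$. By Chernoff's inequality, it falls below half its mean with probability at most $\exp(-\gamma\delta\theta^2n^2/80)$. There are at most $4^n$ pairs of sets, so a union bound proves the claim.

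Suppose the conclusions of both claims hold, and fix any efficient matching. At least $\theta n$ agents receive objects outside $T$. Every strong pair between such an agent and an object from Claim 1 is $\epsilon$-blocking. Claim 2 proves the Theorem with $\kappa=\gamma\delta\theta^2/20$. ∎
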